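\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\M{\mathcal M}
\def\E{\mathcal E}
\DeclareMathOperator{\gap}{gap}

\begin{document}
\title{Inverse problems in multifractal analysis of self-conformal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which functions are $L^q$-spectra of non-atomic self-conformal measures when no separation condition is imposed. Apart from the constraints valid for every measure, the only restrictions are that the function be finite on $\R$ and have a positive slope at $+\infty$. Each such function is the spectrum, over the whole real line, of a measure generated by finitely many $C^\infty$ contractions with equal weights, and this measure obeys the multifractal formalism at every exponent.

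A similar realization theorem follows for the measures of maximal entropy of $C^\infty$ horseshoes in dimension at least three.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main statements}

\subsection{The inverse problem for self-conformal measures}
Let $\mu$ be a compactly supported Borel probability measure on $\R^d$. For $q\in\R$ and $r>0$, let $\Theta_\mu(q,r)$ be the supremum of $\sum_i\mu(B(x_i,r))^q$ over the families of disjoint closed balls of radius $r$ centered in the support of $\mu$. The lower and upper \emph{$L^q$-spectra} of $\mu$ are
$$
\tau_\mu(q)=\liminf_{r\to0^+}\frac{\log\Theta_\mu(q,r)}{\log r},\qquad
\overline\tau_\mu(q)=\limsup_{r\to0^+}\frac{\log\Theta_\mu(q,r)}{\log r}.
$$
Let $E(\mu,\alpha)$ be the set of the points $x$ at which $\log\mu(B(x,r))/\log r$ tends to $\alpha$ as $r\to0^+$. Write $\tau^*(\alpha)=\inf_q(\alpha q-\tau(q))$, and agree that $\dim_H\emptyset=-\infty$. One always has (see \cite[Section 1.2]{B})
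\begin{equation}\label{MF}
\dim_HE(\mu,\alpha)\le\overline\tau_\mu^*(\alpha)\le\tau_\mu^*(\alpha),
\end{equation}
and $\mu$ \emph{strongly obeys the multifractal formalism} when these are equalities for all $\alpha$.

Barral \cite{B} proved that every function compatible with the general properties of $L^q$-spectra is the spectrum of a measure which strongly obeys the formalism. His measures are built by concatenation, with a rule that changes from scale to scale. The formalism was designed for a much narrower class, that of the measures generated by a fixed finite set of maps. We solve the inverse problem within this class.

By an \emph{iterated function system} (IFS) we mean a finite family $(S_i)$ of bi-Lipschitz contractions of a closed cube of $\R^d$ into itself. Given positive weights $p_i$ of sum $1$, there is a unique probability measure $\mu=\sum_ip_i(S_i)_*\mu$. Its support is the attractor $K$ of the IFS. The measure is \emph{self-conformal} if the $S_i$ are of class $C^{1+\gamma}$ for some $\gamma>0$, and $DS_i(x)$ is a similarity for every $x\in K$. The last condition is automatic when $d=1$.

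Under the open set condition, $\tau_\mu$ is real analytic and the formalism holds \cite{Pat,Pesin}. A good deal of structure survives in the presence of overlaps. The limit defining $\tau_\mu(q)$ exists for $q>0$ \cite{PS}. The formalism holds at $\tau_\mu'(q)$ if $q\ge1$ and this derivative exists \cite{F07}, and on larger ranges under weak separation conditions \cite{FL,F12}. Points of non-differentiability may occur at negative $q$ \cite{LW,Tes}. For self-similar measures on the line with exponential separation, there is at most one such point in $(0,\infty)$ \cite{Sh,BF}.

These results might suggest that the spectra of self-conformal measures form a special family. We show that they do not. Let
$$
\mathcal T(d)=\left\{\tau:\R\to\R\ \text{concave}:\
\begin{cases}
\tau(1)=0,\quad \tau(0)\ge-d,\quad \tau'(\infty)>0,\\
\tau^*(\alpha)\ge0\ \text{ whenever }\tau^*(\alpha)>-\infty
\end{cases}\right\}.
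$$

\begin{pro}\label{nec}
The $L^q$-spectrum of the measure generated by any IFS on $\R^d$ whose attractor is not a singleton, with any positive weights, belongs to $\mathcal T(d)$.
\end{pro}

\begin{thm}\label{main}
Let $\tau\in\mathcal T(d)$. There exist $\lambda\in(0,1)$ and an IFS made of $C^\infty$ maps $S_1,\dots,S_N$ from $[-1,1]^d$ into its interior, with $DS_i=\lambda\,\mathrm{Id}$ on the attractor $K$, such that the measure $\mu$ associated with the weights $1/N$ satisfies:
\begin{enumerate}
\item $\tau_\mu=\overline\tau_\mu=\tau$ on $\R$;
\item $\dim_H(E(\mu,\alpha)\cap U)=\tau^*(\alpha)$ for every $\alpha\in\R$ and every open set $U$ meeting $K$.
\end{enumerate}
One can take $\log N\le(\tau'(-\infty)+d)\log(1/\lambda)$.
\end{thm}

Thus \emph{the $L^q$-spectra of the non-atomic self-conformal measures on $\R^d$ are exactly the elements of $\mathcal T(d)$}. Neither smoothness, nor conformality, nor the validity of the formalism restricts the spectrum of an IFS measure. In particular, the second derivative of the spectrum is essentially arbitrary.

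\begin{cor}\label{phase}
Let $\varkappa$ be a positive measure on $\R$ with $\int(1+|s|)\,d\varkappa(s)<\infty$. For every small $\varepsilon>0$ there is a $C^\infty$ self-conformal measure $\mu$ on $\R$, strongly obeying the formalism, such that $\tau_\mu''=-\varepsilon\varkappa$ as distributions.
\end{cor}

Indeed, $q\mapsto(q-1)/2+\varepsilon\int(\min(q,s)-\min(1,s))\,d\varkappa(s)$ belongs to $\mathcal T(1)$ for small $\varepsilon$. So the points of non-differentiability of $\tau_\mu$ can form any countable subset of $\R$, and $\tau'_\mu$ can be a continuous singular function.

\medskip

Let us describe the construction when $d=1$. The maps are indexed by the strings $i$ of $J$ bits, and have the form
$$
S_i(y)=\frac yb+\sum_{j=1}^Ji_jE_j(y).
$$
Where $E_j(y)=0$, the bit $i_j$ has no effect, and we call it \emph{hidden}. The mass of a ball of radius $b^{-n}$ is governed by the number of visible bits along $n$ steps. Adding to $E_j$ an extremely small multiple of a cut-off function reveals the bit on a chosen part of the attractor. This changes the maps as little as we wish in the $C^\infty$ topology, but it changes the local dimensions by a definite amount.

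We start with too few visible bits, and reveal more in infinitely many stages. Three difficulties arise.

First, a revealed bit cannot be hidden again. So the spectrum must be approached from one side, simultaneously for all $q$. This is achieved by a separation theorem on the simplex of invariant measures.

Second, the decision to reveal a bit can depend on the position $y$ only, and because of the overlaps $y$ does not determine its coding. Shmerkin's theorem and a minimax argument show that, as far as invariant measures are concerned, any symbolic rule can be imitated by a function of $y$.

Third, points of small mass may be covered by heavier parts of the measure. We use transversality to find large sets of points with a unique coding, and we protect these sets from all later perturbations.

\subsection{Comments}

\begin{rem}[Comparison with earlier realization theorems]
Besides \cite{B}, measures with a prescribed multifractal behavior are constructed in \cite{BuS,BS}; they are not required to be invariant under an IFS. Kucherenko and Quas \cite{KQ}, then Hou, Lin and Tian \cite{HLT}, prescribe the pressure function of a \emph{continuous} potential on a subshift. The latter authors use an affine selection theorem on the simplex of invariant measures, and our use of Edwards' theorem is of the same nature. However, the potentials attached to a smooth separated IFS are H\"older continuous, and have analytic pressure. In Theorem~\ref{main} the weights and the derivatives on $K$ are constant, and all the multifractality comes from the overlaps. Smooth IFS with constant derivative on the attractor are studied, for other purposes, in \cite{ABRS}.
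\end{rem}

\begin{rem}[Regularity]
Each cut-off function is chosen before the small parameter which multiplies it. Hence the maps can be taken in any Gevrey class of order greater than $1$. The method says nothing about real analytic or self-similar systems. For the same reason, when $d\ge2$ our maps are conformal on $K$, as is usual for conformal repellers, but not on an open set.
\end{rem}

\begin{rem}
In \cite{B} the dimension of the measure can be chosen freely in $[\tau'(1^+),\tau'(1^-)]$. This freedom is lost here, since the dimension of a self-conformal measure equals $\tau_\mu'(1^+)$ \cite[Theorem 5.1 and Remark 5.2]{SS}. We will not use this fact.
\end{rem}

\subsection{Application to hyperbolic dynamics}
Call \emph{horseshoe} a locally maximal hyperbolic set of a diffeomorphism between open sets, on which the dynamics is conjugate to a full shift. On a smooth surface, the measure of maximal entropy of a horseshoe has an analytic $L^q$-spectrum (see \cite[Chapter 7]{Pesin}). One more dimension changes the situation completely.

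\begin{thm}\label{horse}
Let $\tau_0\in\mathcal T(d)$ be such that $\tau_0^*>0$ on its domain. There is a $C^\infty$ horseshoe in $\R^{d+2}$ whose measure of maximal entropy $\widetilde\mu$ satisfies $\tau_{\widetilde\mu}=\overline\tau_{\widetilde\mu}=\tau_0$.
\end{thm}

We do not claim that $\widetilde\mu$ obeys the formalism.

\begin{proof}
Fix $0<s<\min(1,\min\tau_0^*)$, the minimum of $\tau_0^*$ being taken over its domain. Fix $\theta\in(0,1/2)$ with $\theta(2\tau_0'(-\infty)+d)<s$. Then
$$
\tau(q)=\frac{\tau_0(q)-s(q-1)}{1-\theta}
$$
belongs to $\mathcal T(d)$. Apply Theorem~\ref{main} to $\tau$, and set $\beta=\log N/\log(1/\lambda)$, so that $\theta\beta<s$. Define $\lambda_1=\lambda^{1/\theta}$ and $\lambda_2=N^{-1/(s-\theta\beta)}$. Both are less than $1/N$. So there are increasing affine maps $Q_1,\dots,Q_N$ of ratio $\lambda_1$ from $[0,1]$ into $(0,1)$ with disjoint images, and likewise $P_1,\dots,P_N$ of ratio $\lambda_2$. The map
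$$
(x,y,z)\mapsto(P_i^{-1}x,S_iy,Q_iz)\quad\text{on }P_i((0,1))\times(-1,1)^d\times(0,1),\quad 1\le i\le N,
$$
is a diffeomorphism onto its image, and its maximal invariant set is a horseshoe. The measure $\widetilde\mu$ is the product of the equal weight measures of the systems $(P_i)$ and $(S_i\times Q_i)$.

Let $r=\lambda_1^n$. Cut the horseshoe into cylinders of size about $r$ in the variables $x$ and $z$. This gives about $r^{-s}$ pieces of equal mass, at mutual distances at least a constant times $r$. The $y$-marginal of each normalized piece is the image of $\mu$ under a composition of $n$ maps $S_i$. By bounded distortion, this composition multiplies distances in $K$ by $\lambda^n=r^\theta$, up to a constant factor. Hence, up to constant factors in the sums and in the radii, $\Theta_{\widetilde\mu}(q,r)$ equals $r^{s(q-1)}\Theta_\mu(q,r^{1-\theta})$. Since $\tau_\mu=\overline\tau_\mu=\tau$, both spectra of $\widetilde\mu$ equal $s(q-1)+(1-\theta)\tau(q)=\tau_0(q)$.
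\end{proof}

Section~\ref{S2} collects facts about subshifts. Section~\ref{S3} introduces the systems with hidden bits, and Section~\ref{S4} shows how to bring their spectra close to a given function. Theorem~\ref{main} is proved in Section~\ref{S5}, and Proposition~\ref{nec} in Section~\ref{S6}.

\section{Notations, and preliminary facts about subshifts}\label{S2}

\subsection{Notations}
Two integers $b\ge3$ and $J\ge1$ will be fixed in Section~\ref{target}. \emph{Entropies are computed in base $b$}, and we set $u=\log_b2$.

Let $\N=\{0,1,\dots\}$, $I=\{0,1\}^J$ and $\Omega=I^\N$. Denote the shift by $\sigma$ and the uniform Bernoulli measure by $\mathbb P$. The $j$-th bit of the letter $\omega_t$ is $\omega_{t,j}$. The null letter is written $0$, and $\omega|_n=\omega_0\cdots\omega_{n-1}$.

If $X\subset\Omega$ is closed and $\sigma X\subset X$, then $\M(X)$ is the simplex of invariant probability measures on $X$, and $\E(X)$ is the set of those which are ergodic with support $X$. The set of the words of length $n$ of $X$ is $\mathcal L_n(X)$, and $[w]$ denotes a cylinder of $X$. We write $\nu(\psi)$ for $\int\psi\,d\nu$. The entropy $h$ is affine and upper semi-continuous on $\M(X)$.

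We will often use the following fact. If $\psi$ is continuous and $\nu(\psi)<0$ for all $\nu\in\M(X)$, then the Birkhoff sums $\sum_{t<n}\psi\circ\sigma^t$ are negative on $X$ for all large $n$.

\subsection{Some facts about invariant measures}
In this subsection $X$ is a mixing subshift of finite type.

\begin{pro}\label{dense}
For $\psi$ continuous, the pairs $(\nu(\psi),h(\nu))$, $\nu\in\E(X)$, are dense in the convex set $\{(\nu(\psi),\xi):\nu\in\M(X),\ 0\le\xi\le h(\nu)\}$.
\end{pro}
\begin{proof}
Periodic measures are dense in $\M(X)$. So the pairs $(\nu(\psi),h(\nu))$, $\nu\in\M(X)$, which form a convex set, are dense in the set of the statement. Any $\nu$ is approximated, together with its entropy, by fully supported measures. A fully supported measure is approximated in the same way by its Markov approximations, which belong to $\E(X)$.
\end{proof}

The next statement is Edwards' separation theorem \cite{Ed} (see also \cite[Theorem II.3.10]{Alf}), which holds on any Choquet simplex.

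\begin{pro}\label{edwards}
Let $G_-\le G_+$ be real functions on $\M(X)$. If $G_-$ is convex and upper semi-continuous, and $G_+$ is concave and lower semi-continuous, then $G_-\le\Lambda\le G_+$ for some continuous affine function $\Lambda$.
\end{pro}

We also need to represent affine functions by integer valued potentials. The proof uses Krieger's markers \cite{Kr}.

\begin{pro}\label{round}
Let $P\ge1$, and let $Y\subset X$ be a closed set with $\sigma Y\subset Y$, containing all the points of period at most $P$. Let $\Lambda\ge0$ be continuous and affine on $\M(X)$, and zero on $\M(Y)$. For each $\varepsilon>0$ there is a locally constant $\rho:X\to\N$, vanishing on $Y$, such that
$$
\Lambda(\nu)-\varepsilon-1/P\le\nu(\rho)\le\Lambda(\nu)+\varepsilon\qquad(\nu\in\M(X)).
$$
\end{pro}
\begin{proof}
There is a locally constant $\psi_0$ with $|\nu(\psi_0)-\Lambda(\nu)|<\varepsilon/2$ for all $\nu$. Replacing it by a long Birkhoff average, we may assume that $\psi_0>-\varepsilon/2$ on $X$ and $\psi_0<\varepsilon/2$ on $Y$. Then $\psi=\max(\psi_0-\varepsilon/2,0)$ vanishes on $Y$, and $|\nu(\psi)-\Lambda(\nu)|<\varepsilon$.

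We now work in the two-sided extension of $X$. The clopen set $\{\psi>0\}$ contains no point of period at most $P$. So it is covered by clopen sets $U_1,\dots,U_k$ with $U_i\cap\sigma^tU_i=\emptyset$ for $0<|t|\le P$. Define
$$
M_0=\emptyset,\qquad M_i=M_{i-1}\cup\Big(U_i\setminus\bigcup_{|t|\le P}\sigma^tM_{i-1}\Big),\qquad M=M_k.
$$
Along any orbit, the visits to $M$ are more than $P$ apart, and each visit to $\{\psi>0\}$ is within time $P$ of a visit to $M$. Attach it to the nearest one, the earlier in case of a tie.

For $x\in M$, let $\Psi(x)$ be the sum of the values of $\psi$ at the times attached to time $0$. Set $\Psi=0$ outside $M$. Then $\nu(\Psi)=\nu(\psi)$ and $\nu(M)\le1/P$, hence $\nu(\psi)-1/P\le\nu(\lfloor\Psi\rfloor)\le\nu(\psi)$. For a large $n\ge P$, the function $\rho=\lfloor\Psi\rfloor\circ\sigma^n$ depends only on finitely many non-negative coordinates. It vanishes on $Y$, since $\psi\circ\sigma^t$ does for all $t\ge0$.
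\end{proof}

\section{Systems with hidden bits}\label{S3}

\subsection{Schemes and stages}
A \emph{scheme} of length $k$ is a sequence of locally constant functions $\rho_1,\dots,\rho_k:\Omega\to\N$ whose sum $\varphi$ is at most $J$. Let $L$ be such that they all depend on the first $L$ letters only. Let $e_{l,j}$ be the indicator function of the set
$$
\{\rho_1+\dots+\rho_{l-1}<j\le\rho_1+\dots+\rho_l\}.
$$
The bit $\omega_{t,j}$ is \emph{visible} if $j\le\varphi(\sigma^{t+1}\omega)$, and \emph{hidden} otherwise. Let $X$ be the subshift of finite type made of the sequences whose hidden bits are all $0$. For $\epsilon=(\epsilon_{l,j})\in(0,1)^{kJ}$, set
\begin{equation}\label{pi}
\zeta_{l,j}(\omega)=\sum_{t\ge0}b^{-t}\omega_{t,j}\,e_{l,j}(\sigma^{t+1}\omega),\qquad
\pi(\omega)=\langle\epsilon,\zeta(\omega)\rangle,\qquad K=\pi(\Omega).
\end{equation}

A \emph{stage} consists of a scheme, a vector $\epsilon$, and $C^\infty$ functions $\chi_{l,j}:\R\to[0,1]$, locally constant on a neighborhood of $K$, such that
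\begin{equation}\label{stage}
\chi_{l,j}\circ\pi=e_{l,j},\qquad\epsilon_{l,j}\|\chi_{l,j}\|_{C^{l+1}}\le\frac{2^{-l}}{2bJ}.
\end{equation}
With a stage we associate the maps
\begin{equation}\label{maps}
S_i(y)=\frac yb+\sum_{l,j}\epsilon_{l,j}\,i_j\,\chi_{l,j}(y)\qquad(i\in I).
\end{equation}
They send $[-1,1]$ into $[-1/2,1/2]$, and satisfy $1/(2b)\le S_i'\le1/2$ and $|S_i''|\le1$. By \eqref{pi} and \eqref{stage}, $\pi(\omega)=S_{\omega_0}(\pi\sigma\omega)$. So $\pi$ is the coding map of this IFS, $K\subset[0,1/2]$ is its attractor, and $S_i'=1/b$ on $K$. By bounded distortion, there is $C_0\ge1$, depending on $b$ only, such that
\begin{equation}\label{dist}
C_0^{-1}b^{-n}|y-y'|\le|S_w(y)-S_w(y')|\le C_0b^{-n}|y-y'|
\end{equation}
for $w\in I^n$ and $y,y'\in[-1,1]$. Here $S_w=S_{w_0}\circ\dots\circ S_{w_{n-1}}$.

We say that $\omega'$ \emph{matches} $\omega$ at time $t$ if $\omega'_{t,j}=\omega_{t,j}$ for all $j\le\varphi(\sigma^{t+1}\omega)$. In this case
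\begin{equation}\label{match}
S_{\omega'_t}(\pi\sigma^{t+1}\omega)=\pi\sigma^t\omega.
\end{equation}
If this holds at all times, then $\pi\sigma^t\omega'=\pi\sigma^t\omega$ for all $t$. Since $\varphi$ is a function of $\pi$, we also get $\varphi(\sigma^t\omega')=\varphi(\sigma^t\omega)$.

Let $\kappa:\Omega\to\Omega$ replace all the hidden bits by $0$. By the previous observation, $\pi\circ\kappa=\pi$ and $\varphi\circ\kappa=\varphi$. So $\kappa$ is a sliding block code from $\Omega$ onto $X$, equal to the identity on $X$. In particular $X$ is mixing, and $m=\kappa_*\mathbb P$ belongs to $\E(X)$.

Set $R_n(\omega)=\sum_{t=1}^n\varphi(\sigma^t\omega)$, and let $x\in X$. If $(\kappa\omega)|_n=x|_n$, then $\omega$ matches $x$ at the times $t<n-L$. Conversely, if $\omega$ matches $x$ at the times $t<n$, and $\omega_t=x_t$ for $n\le t<n+L$, then $(\kappa\omega)|_n=x|_n$. Hence
\begin{equation}\label{gibbs}
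2^{-JL}2^{-R_n(x)}\le m([x|_n])\le2^{JL}2^{-R_n(x)}.
\end{equation}

For $\nu\in\M(X)$, define the \emph{exponent} and the \emph{cost} of $\nu$ by
$$
a(\nu)=u\,\nu(\varphi),\qquad c(\nu)=a(\nu)-h(\nu).
$$
The function $c$ is affine and lower semi-continuous. By \eqref{gibbs} and the variational principle, $c\ge0$, $c(m)=0$, and, locally uniformly in $q$,
\begin{equation}\label{T}
\lim_{n\to\infty}\frac{-1}n\log_b\sum_{w\in\mathcal L_n(X)}m([w])^q=T(q):=\min_{\nu\in\M(X)}\big(c(\nu)+(q-1)a(\nu)\big).
\end{equation}

\subsection{Revealing bits}
Given a stage, call $\rho:\Omega\to\N$ \emph{readable} if $\varphi+\rho\le J$ and $\rho$ is the composition of $\pi$ with a continuous function on $K$. Append $\rho_{k+1}=\rho$ to the scheme. Each $e_{k+1,j}$ can be written $\chi_{k+1,j}\circ\pi$, with $\chi_{k+1,j}$ smooth and locally constant near $K$. If the new parameters $\epsilon_{k+1,j}$ are small enough, the new map $\pi'$ is so close to $\pi$ that $\chi_{l,j}\circ\pi'=\chi_{l,j}\circ\pi$ for all $l\le k+1$, and we obtain a stage. We call it a \emph{refinement}, and mark its objects with a prime.

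The elements of $X'$ are obtained from the sequences $x\in X$ by giving arbitrary values to $\rho(\sigma^{t+1}x)$ more bits of each letter $x_t$. The map $\kappa:X'\to X$ recovers $x$. Thus, if $\nu'\in\M(X')$ and $\nu=\kappa_*\nu'$, then $h(\nu')\le h(\nu)+u\,\nu(\rho)$. In other words,
\begin{equation}\label{lift}
a'(\nu')=a(\nu)+u\,\nu(\rho),\qquad c'(\nu')\ge c(\nu).
\end{equation}

Each $\nu\in\M(X)$ has a \emph{lift} $\nu'$, obtained by taking the new bits independent and uniform. For the lift, $c'(\nu')=c(\nu)$. It is a factor of $\nu\otimes\mathbb P$, and it belongs to $\E(X')$ when $\nu\in\E(X)$.

\subsection{Generic parameters}
For $x\in X$, set
$$
\gap(x)=\mathrm{dist}\big(\pi x,\ \pi(X\setminus[x_0])\big).
$$
Let $g(n)=2\lceil\sqrt n\,\rceil$. Denote by $\mathcal W(n,R)$ the set of the words $w$ of length $n$ which begin with $0^{g(n)}$ and satisfy $w0^\infty\in X$ and $R_n(w0^\infty)=R$. Call such a word \emph{good} if $\gap(\sigma^t(w0^\infty))\ge b^{-g(n)/2}$ for all $0\le t<n$.

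\begin{pro}\label{generic}
Fix a scheme with $h_{\rm top}(X)<1$. For Lebesgue almost every $\epsilon$:
\begin{enumerate}
\item $\mathcal K_n:=\sup_y\#\{w\in\mathcal L_n(X):\pi([w])\cap B(y,b^{-n})\ne\emptyset\}=b^{o(n)}$;
\item $\gap(x)>0$ for every $x\in X$ which ends with $0^\infty$;
\item for all large $n$ and all $R$, at least half of the words of $\mathcal W(n,R)$ are good.
\end{enumerate}
\end{pro}
\begin{proof}
(1) We use the following consequence of Shmerkin's theorem \cite{Sh}, given in \cite[Theorem 1.2]{BF}. Consider $N$ maps $y\mapsto\lambda y+y_i$ on $\R$, with $N\lambda\le1$. Suppose that, for some $\delta>0$ and all $n$, the compositions indexed by distinct words of length $n$ differ by at least $\delta^n$. Then a ball of radius $\lambda^n$ meets at most $e^{o(n)}$ cylinders of generation $n$, uniformly in its center.

For $x\in X$, let $z_t(x)=(x_{t,j}e_{l,j}(\sigma^{t+1}x))_{l,j}\in\{0,1\}^{kJ}$. Summing over $l$ recovers $x_t$. Choose $p$ such that $\#\mathcal L_{p+L}(X)<b^p$, and consider the distinct maps among
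$$
y\mapsto b^{-p}y+\sum_{t<p}b^{-t}\langle\epsilon,z_t(x)\rangle\qquad(x\in X),
$$
indexed by the blocks $z_0(x)\cdots z_{p-1}(x)$. There are fewer than $b^p$ of them. Two compositions indexed by distinct words of length $n$ differ by $b^{-pn}\langle\epsilon,v\rangle$, with $v\in\mathbb Z^{kJ}\setminus\{0\}$ and $\|v\|_\infty\le2b^{pn}$. For almost every $\epsilon$, the products $|\langle\epsilon,v\rangle|\,\|v\|_\infty^{kJ}$, $v\neq0$, are bounded away from $0$, so the separation hypothesis holds.

The point $\pi x$ lies in the cylinder indexed by $z_0(x)\cdots z_{pn-1}(x)$, and this word determines $x|_{pn}$. This gives (1) along the multiples of $p$, hence along all integers.

(2) and (3) follow from a transversality estimate. Let $x,x'\in X$ with $x_{0,j}\ne x'_{0,j}$. Since $b\ge3$,
$$
\Big|\sum_l\big(\zeta_{l,j}(x)-\zeta_{l,j}(x')\big)\Big|=\Big|\sum_tb^{-t}(x_{t,j}-x'_{t,j})\Big|\ge\frac12 .
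$$
So the set of the $\epsilon$ such that $|\pi x-\pi x'|\le r$ has measure $O(r)$. The first $p+L$ letters of $x'$ determine $\zeta(x')$ up to $O(b^{-p})$. Fixing $\beta\in(h_{\rm top}(X),1)$, we get, uniformly in $x\in X$,
$$
\mathrm{Leb}\{\epsilon:\gap(x)\le b^{-p}\}\le C\,b^{-(1-\beta)p}.
$$
This proves (2), which concerns countably many points. It also shows that the expected proportion of the words of $\mathcal W(n,R)$ which are not good is at most $Cnb^{-(1-\beta)\sqrt n}$. As $R$ takes at most $Jn+1$ values, Markov's inequality and the Borel--Cantelli lemma give (3).
\end{proof}

There are countably many schemes. So the set $\mathcal G_k$ of the $\epsilon$ for which Proposition~\ref{generic} holds for all the schemes of length $k$ with $h_{\rm top}(X)<1$ has full measure. Call $\epsilon\in\mathcal G_k$ \emph{generic} if, for each $k'>k$, almost every extension of $\epsilon$ belongs to $\mathcal G_{k'}$. By Fubini's theorem, almost every vector is generic, and almost every extension of a generic vector is generic.

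\emph{From now on all stages have generic parameters.} The new parameters of a refinement can still be taken as small as we wish.

\subsection{Reading a symbolic rule from the position}
A closed set $Z\subset X$ with $\sigma Z\subset Z$ is called \emph{isolated} if $\gap>0$ on $Z$. The $S_i$ being injective, each point of $\pi(Z)$ then has only one coding in $X$. By compactness, for each $n$ there is $\gamma>0$ such that
\begin{equation}\label{iso}
\omega\in Z,\quad x\in X,\quad|\pi x-\pi\omega|<\gamma\quad\Longrightarrow\quad x|_n=\omega|_n.
\end{equation}

\begin{pro}\label{read}
Consider a stage with $h_{\rm top}(X)<1$, and an isolated set $Z$. Let $\widehat\rho:X\to\N$ be locally constant, zero on $Z$, and such that $\nu(\varphi+\widehat\rho)<J$ for all $\nu\in\M(X)$. For each $\varepsilon>0$ there is a readable $\rho$, zero on $Z$, such that
$$
|\nu(\rho)-\nu(\widehat\rho)|<\varepsilon\qquad(\nu\in\M(X)).
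$$
If the new parameters are small enough, $Z$ is isolated in the corresponding refinement.
\end{pro}
\begin{proof}
\emph{Step 1: reduction to $\varphi+\widehat\rho\le J$.} We put the excess in a queue, following Lindley's recursion. Let
$$
Q=\sup_{n\ge0}\sum_{t<n}(\varphi+\widehat\rho-J)\circ\sigma^t .
$$
These sums are negative for all large $n$, so $Q$ is locally constant. It vanishes on $Z$, and $Q=\max(0,\varphi+\widehat\rho-J+Q\circ\sigma)$. Therefore
$$
\widehat\rho+Q\circ\sigma-Q=\min(\widehat\rho+Q\circ\sigma,\,J-\varphi).
$$
This function takes its values in $\N$, vanishes on $Z$, and has the same integrals as $\widehat\rho$. We use it in place of $\widehat\rho$.

\emph{Step 2: for each $\nu\in\M(X)$, $x$ is $\nu$-almost surely a function of $\pi x$.} Consider the Markov chain which, from $y\in K$, picks a letter $i$ with probability $\nu(x_0=i\mid\pi x=y)$, and moves to $S_i^{-1}(y)$. Start it with the law $\pi_*\nu$, and denote the successive positions and letters by $y_t$ and $i_t$.

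Each triple $(y_t,i_t,y_{t+1})$ has the law of $(\pi x,x_0,\pi\sigma x)$ under $\nu$. Hence the sequence $\mathbf i=(i_t)$ satisfies $\pi\sigma^t\mathbf i=y_t$. Since $\varphi$ is a function of $\pi$, we also have $\mathbf i\in X$. By the Markov property and Proposition~\ref{generic}(1),
$$
nH_\nu(x_0\mid\pi x)=H(i_0,\dots,i_{n-1}\mid y_0)\le\log_b\mathcal K_n=o(n).
$$
So $\pi x$ almost surely determines $x_0$, hence $\pi\sigma x$, and then all the letters.

\emph{Step 3: uniformity in $\nu$.} For $\psi\in C(K)$, set $\Delta(\psi,\nu)=\nu(|\psi\circ\pi-\widehat\rho|)$. This quantity is convex in $\psi$, and continuous and affine in $\nu$. By Step 2, $\inf_\psi\Delta(\psi,\nu)=0$ for each $\nu$. By compactness, there are $\psi_1,\dots,\psi_n$ with $\min_i\Delta(\psi_i,\nu)<\varepsilon/4$ for all $\nu$.

The compact convex set $\{(\Delta(\psi_i,\nu))_{i\le n}:\nu\in\M(X)\}$ is thus disjoint from $[\varepsilon/4,\infty)^n$. Separating these two sets by a hyperplane yields a convex combination $\psi$ of the $\psi_i$ such that $\Delta(\psi,\nu)<\varepsilon/4$ for all $\nu$.

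Since $\dim_HK\le h_{\rm top}(X)<1$, the set $K$ is totally disconnected. So we can make $\psi$ locally constant, with $\Delta<\varepsilon/2$. Rounding it to the nearest integer at most doubles $\Delta$. Truncating it so that $0\le\psi\circ\pi\le J-\varphi$ does not increase $\Delta$. Finally, the compact sets $\pi(Z)$ and $\pi(\{\widehat\rho>0\})$ are disjoint. So we can set $\psi=0$ on a clopen neighborhood of $\pi(Z)$ without increasing $\Delta$. We take $\rho=\psi\circ\pi$.

\emph{Step 4: $Z$ remains isolated.} Suppose that $\omega\in Z$, $x'\in X'$ and $\pi'x'=\pi'\omega$. Then $|\pi\kappa x'-\pi\omega|\le2\|\pi'-\pi\|_\infty$. If this norm is small, \eqref{iso} shows that $(\kappa x')_0=\omega_0$ and $\rho(\sigma\kappa x')=\rho(\sigma\omega)=0$. No new bit is visible in $x'_0$, hence $x'_0=\omega_0$.
\end{proof}

\section{Approaching the prescribed spectrum}\label{S4}

\subsection{Admissible stages}\label{target}
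Fix a non-affine $\tau\in\mathcal T(1)$, and let $f=\tau^*$. By \cite[Proposition 1.2]{B}, $f$ is concave and continuous on its domain, which is a compact interval $[\alpha_-,\alpha_+]$, and $\tau(q)=\min_\alpha(\alpha q-f(\alpha))$. We have $0<\alpha_-<\alpha_+$ and $0\le f(\alpha)\le\min(\alpha,1)$. Also $f$ has a fixed point, so it is positive on $(\alpha_-,\alpha_+)$.

For $s\ge0$, write
$$
\{\alpha\in[\alpha_-,\alpha_+]:\alpha-f(\alpha)\le s\}=[A_-(s),A_+(s)].
$$
The function $A_-$ is continuous, convex and non-increasing, and it equals $\alpha_-$ on $[\alpha_-,\infty)$. The function $A_+$ is continuous, concave and non-decreasing. Moreover,
\begin{equation}\label{A}
A_+(s)>\alpha_-\ \text{ if }s>0,\qquad A_+(s)>s\ \text{ if }0\le s<\alpha_+ .
\end{equation}
The definitions also give, for all $q$ and all $s\ge0$,
\begin{equation}\label{dual}
s+(q-1)A_\pm(s)\ge\tau(q).
\end{equation}

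Choose $b$ so large that $u<\alpha_-/2$ and $\alpha_-+u\le A_+(\alpha_-/2)$. Let $J$ be the least integer with $uJ>\alpha_+$, and let $J_0$ be an integer with $\alpha_-/2\le uJ_0<\alpha_-$. The \emph{first stage} is given by $\rho_1=J_0$, constant functions $\chi_{1,j}$, and small generic parameters. All our stages will come from it by successive refinements, so that $a\ge\alpha_-/2$.

A stage is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $a(\nu)<A_+(c(\nu))$ for all $\nu\in\M(X)$;
\item[(A2)] there are $\delta_0>0$ and a finite set $\mathcal N\subset\E(X)$ such that, for every $s\ge0$, some $\nu\in\mathcal N$ satisfies $c(\nu)\le s$ and $a(\nu)\le A_-(s)-\delta_0$.
\end{enumerate}
Condition (A1) says that too many bits have not been revealed. Condition (A2) keeps a supply of exponents which are still too small. The first stage is admissible, with $\mathcal N=\{m\}$.

The function $A_+(c)-a$ is lower semi-continuous, so under (A1) it has a positive minimum. By \eqref{T} and \eqref{dual}, (A1) implies
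\begin{equation}\label{qle1}
T(q)\ge\tau(q)\ \text{ for }q\le1,\qquad h_{\rm top}(X)<-\tau(0)\le1 .
\end{equation}

A set $Z$ is \emph{protected} if it is isolated and $a\ge A_-(c)$ on $\M(Z)$. A refinement \emph{respects} $Z$ if the new function $\rho$ vanishes on $Z$, and $Z$ remains isolated. In this case $Z$ remains protected.

\subsection{Correction of the periodic orbits}
On a short periodic orbit the exponent can only move by large steps. These orbits must therefore be treated separately.

\begin{pro}\label{periodic}
Given an admissible stage, a protected set $Z$ and $P\ge1$, there is an admissible refinement which respects $Z$, and in which every periodic orbit of period at most $P$ has exponent at least $\alpha_-$.
\end{pro}
\begin{proof}
Consider the finitely many orbits $O\subset X$ of period at most $P$ whose invariant measure $\nu_O$ satisfies $a(\nu_O)<\alpha_-$. They do not meet $Z$. Choose integers $k_O\ge1$ such that
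$$
\alpha_-\le a(\nu_O)+uk_O<\alpha_-+u .
$$
Let $\rho^{(n)}$ be equal to $k_O$ on the cylinders of length $n$ which meet $O$, and to $0$ elsewhere. For large $n$ this function is well defined and zero on $Z$, and it decreases to $\rho^{(\infty)}=\sum_Ok_O\mathbf 1_O$.

We claim that $a(\nu)+u\,\nu(\rho^{(\infty)})<A_+(c(\nu))$ for all $\nu\in\M(X)$. For $\nu=\nu_O$, this holds because $c(\nu_O)=a(\nu_O)\ge\alpha_-/2$. For the measures which charge none of the orbits $O$, it is (A1). The general case follows from the concavity of $A_+$.

The functions $\nu\mapsto A_+(c(\nu))-a(\nu)-u\,\nu(\rho^{(n)})$ are lower semi-continuous, and increase to a positive limit. So for large $n$ they have a positive minimum. Also, $\nu(\rho^{(n)})\to0$ for $\nu\in\mathcal N$.

Apply Proposition~\ref{read} to $\widehat\rho=\rho^{(n)}$, with $n$ large and then $\varepsilon<1/P$ small; this is possible since $A_+\le\alpha_+<uJ$. By \eqref{lift}, the refinement satisfies (A1), and the lifts of the elements of $\mathcal N$ give (A2).

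Since $\rho$ is integer valued and $\varepsilon<1/P$, we have $\nu_O(\rho)=k_O$. A periodic orbit of $X'$ of period at most $P$ is mapped by $\kappa$ to such an orbit of $X$. So the last assertion follows from \eqref{lift}.
\end{proof}

\subsection{Simultaneous correction of all the invariant measures}
Write $a_{\max}=\max_{\M(X)}a$.

\begin{pro}\label{correct}
Consider an admissible stage, a protected set $Z$ containing $0^\infty$, and $\eta>0$. After two admissible refinements which respect $Z$, one obtains a stage $X'$ such that:
\begin{enumerate}
\item $a'\ge A_-(c')-\eta$ on $\M(X')$;
\item for each $s\in[0,a_{\max}]$, some $\nu'\in\M(X')$ satisfies $c'(\nu')\le s+\eta$ and $a'(\nu')\ge A_+(s)-\eta$.
\end{enumerate}
\end{pro}
\begin{proof}
Take $P\ge4u/\eta$ and apply Proposition~\ref{periodic}. This does not decrease $a_{\max}$, and we keep unprimed notations for the resulting stage. Note that $a_{\max}\ge\alpha_-$, since $0^\infty\in Z$.

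Let $Y$ be the union of $Z$ and of the orbits of period at most $P$. By convexity, $a\ge A_-(c)$ on $\M(Y)$. This inequality fails for some element of $\mathcal N$, so $Y\ne X$.

Choose $\delta\in(0,\eta/4)$ such that $a\le A_+(c)-\delta$ on $\M(X)$, and set
$$
G_-=\max\big(a,\ A_-(c)-\delta\big),\qquad G_+=A_+(c)-\delta .
$$
These functions satisfy the assumptions of Proposition~\ref{edwards}, and $G_-=a$ on $\M(Y)$. By Proposition~\ref{dense}, the pairs $(c(\nu),a(\nu))$, $\nu\in\E(X)$, are dense in the convex set
$$
\mathcal C=\{(s,a(\nu)):\nu\in\M(X),\ c(\nu)\le s\le a(\nu)\}.
$$

\emph{Step 1: choice of two finite families.} We first find $\delta_1>0$ and a finite set $\mathcal N_-\subset\E(X)$ such that
\begin{equation}\label{wit}
\forall\,s\ge0,\ \exists\,\nu\in\mathcal N_-:\quad c(\nu)\le s\ \text{ and }\ G_-(\nu)\le A_-(s)-\delta_1 .
\end{equation}
The function $A_-$ is constant on $[\alpha_-,\infty)$. So, by compactness, it is enough to find for each $s\in[0,\alpha_-]$ one measure which works, with some margin, for all the values close to $s$.

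For $s=0$, use the measure $\nu_0$ given by (A2).

For $0<s\le\alpha_-$, take the measure given by (A2) and mix it with a small multiple of $\nu_0$. This gives $\nu$ with $c(\nu)<s$ and $a(\nu)<A_-(s)$. Choose $s'\in(c(\nu),s)$ such that $A_-(s')<A_-(s)+\delta$. The point $(s',\max(s',a(\nu)))$ belongs to $\mathcal C$. This is clear if $s'\le a(\nu)$. Otherwise $a(\nu)<s'<a_{\max}$, so $s'$ is a value of $a$. The second coordinate of this point is less than $A_-(s)$, because $s'<\alpha_-$. Approximating the point, we get $\nu_1\in\E(X)$ with $c(\nu_1)<s$ and $G_-(\nu_1)<A_-(s)$, as required.

Next, $\mathcal C$ contains $(0,a(m))$ and $(a_{\max},a_{\max})$. So there is a finite set $\mathcal N_+\subset\E(X)\setminus\mathcal N_-$ such that, for each $s\in[0,a_{\max}]$, some $\nu\in\mathcal N_+$ satisfies
$$
c(\nu)\le s+\eta\quad\text{and}\quad A_+(c(\nu))\ge A_+(s)-\eta/4 .
$$

\emph{Step 2: an affine function.} The set $\M(Y)$ and the points of $\mathcal N_-\cup\mathcal N_+$ are disjoint closed faces of $\M(X)$, and $G_-$ is continuous and affine on $\M(Y)$. Lower $G_+$ to $G_-$ on $\M(Y)\cup\mathcal N_-$, and raise $G_-$ to $G_+$ on $\mathcal N_+$. The modified functions still satisfy the assumptions of Proposition~\ref{edwards}. We obtain a continuous affine function $\Lambda$ such that
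$$
G_-\le\Lambda\le G_+,\qquad\Lambda=a\ \text{on }\M(Y),\qquad\Lambda=G_\pm\ \text{on }\mathcal N_\pm .
$$

\emph{Step 3: the refinement.} Fix $0<\varepsilon<\min(\delta,\delta_1)$. Apply Proposition~\ref{round} to $(\Lambda-a)/u$, and then Proposition~\ref{read}, each with the error $\varepsilon/(2u)$. The second one applies because $\Lambda+\varepsilon<\alpha_+<uJ$. We get a refinement which respects $Z$. By \eqref{lift}, for $\nu'\in\M(X')$ and $\nu=\kappa_*\nu'$,
$$
\Lambda(\nu)-\varepsilon-\eta/4\le a'(\nu')\le\Lambda(\nu)+\varepsilon,\qquad c'(\nu')\ge c(\nu).
$$
The upper bound gives (A1). Applied to the lifts of the elements of $\mathcal N_-$, it gives (A2), by \eqref{wit}. The lower bound gives (1). Applied to the lifts of the elements of $\mathcal N_+$, it gives (2).
\end{proof}

By \eqref{lift}, property (1) persists under all further refinements. By \eqref{T} and \eqref{dual}, it implies
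\begin{equation}\label{qge1}
T(q)\ge\tau(q)-(q-1)\eta\qquad(q\ge1).
\end{equation}

Let $\mathcal O=\{(\alpha,\xi):\alpha_-<\alpha<\alpha_+,\ 0<\xi<f(\alpha)\}$. This set is open, and its closure contains the graph of $f$.

\begin{cor}\label{reach}
Let $(\alpha,\xi)\in\mathcal O$. Finitely many applications of Proposition~\ref{correct} produce a stage carrying a measure $\nu$ with $a(\nu)=\alpha$ and $h(\nu)\ge\xi$.
\end{cor}
\begin{proof}
Apply the proposition repeatedly, with $\eta\to0$. The numbers $a_{\max}$ increase to a limit $a_\infty\le\alpha_+$. Property (2) at $s=a_{\max}$ gives $a_\infty\ge A_+(a_\infty)$, so $a_\infty=\alpha_+$ by \eqref{A}.

Let $s=\alpha-\xi$. Then $s>0$ and $A_-(s)<\alpha<A_+(s)$. Choose $s'\in(0,s)$ with $A_+(s')>\alpha$. After finitely many steps, (2) at $s'$ provides a measure with $c\le s$ and $a>\alpha$. Condition (A2) provides a measure with $c\le s$ and $a<\alpha$. We take a convex combination of these two measures.
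\end{proof}

\subsection{Enlarging the protected set}
For a set $F$ of finite words, let $Z(F)$ be the closure of $\{\sigma^t(v0^\infty):v\in F,\ t\ge0\}$.

\begin{pro}\label{protect}
Consider an admissible stage in which $Z(F)$ is protected, $F$ containing the empty word. Let $(\alpha,\xi)\in\mathcal O$, and suppose that $a(\nu)=\alpha$ and $h(\nu)\ge\xi$ for some $\nu\in\M(X)$. Let $\eta>0$, and let $V$ be a finite set of words $v$ with $v0^\infty\in X$.

For all large $n$ there are $R$ and a non-empty set $W\subset\mathcal W(n,R)$ such that
\begin{equation}\label{block}
|uR/n-\alpha|<\eta,\qquad|n^{-1}\log_b\#W-\xi|<\eta,
\end{equation}
and such that $Z(F')$ is protected, where
$$
F'=V\cup\{vw_1\cdots w_k:\ v\in F,\ k\ge0,\ w_1,\dots,w_k\in W\}.
$$
\end{pro}
\begin{proof}
We may assume that the square of center $(\alpha,\xi)$ and half-side $\eta$ is contained in $\mathcal O$. Write $g=g(n)$.

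By Proposition~\ref{dense}, there is an ergodic measure with $|a-\alpha|<\eta/2$ and $h>\xi-\eta/2$. For $x$ typical for this measure, $0^g\kappa(x|_{n-g}0^\infty)$ is an element $w0^\infty$ of $X$, with $w$ of length $n$. The word $w$ retains the first $n-g-L$ letters of $x$. By the Shannon--McMillan--Breiman and Birkhoff theorems, for large $n$ we obtain in this way at least $b^{n(\xi-\eta/2)}$ words with $|uR_n(w0^\infty)/n-\alpha|<\eta$.

One of the sets $\mathcal W(n,R)$ contains a proportion at least $1/(Jn+1)$ of them. By Proposition~\ref{generic}(3), it contains a set $W$ of $\lceil b^{n(\xi-2\eta/3)}\rceil$ good words. This gives \eqref{block}.

The finitely many points $\sigma^t(v0^\infty)$, $v\in V$, have a positive gap by Proposition~\ref{generic}(2). Every word of $W$ begins with $0^g$. So any other point $x'$ of $Z(F')$ shares its first $g$ letters with a point $x$ which belongs to $Z(F)$, or has the form $\sigma^t(w0^\infty)$ with $w\in W$ and $t<n$. For large $n$ we have $g>L$, whence $Z(F')\subset X$. We also have $\gap(x)\ge b^{-g/2}$ in both cases. By \eqref{dist},
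$$
\gap(x')\ge b^{-g/2}-C_0b^{-g}>0 .
$$
So $Z(F')$ is isolated.

Every point of $Z(F')$ is mapped by some iterate of $\sigma$ into $Z(F)$, or to an infinite concatenation of words of $W$. So an ergodic measure on $Z(F')$ either belongs to $\M(Z(F))$, or satisfies $a=uR/n$ and $h\le n^{-1}\log_b\#W$. In the second case $h\le f(a)$ by \eqref{block}, hence $a\ge A_-(c)$. By convexity, this inequality holds on all of $\M(Z(F'))$.
\end{proof}

\section{Prescription of the spectrum: Proof of Theorem~\ref{main}}\label{S5}

Until Section~\ref{end}, $d=1$ and $\tau$ is not affine.

\subsection{Construction of $\mu$}
Apply Proposition~\ref{periodic} to the first stage, with $Z=\emptyset$ and $P=1$. In the resulting stage the set $Z_0=\{0^\infty\}$ is protected, by Proposition~\ref{generic}(2). We have $Z_0=Z(F_0)$, where $F_0$ consists of the empty word.

Fix a sequence $(\alpha_p,\xi_p)_{p\ge1}$ dense in $\mathcal O$. The $p$-th \emph{round} of the construction consists of three operations:
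\begin{enumerate}
\item[(i)] apply Proposition~\ref{correct} with $Z=Z_{p-1}$ and $\eta=1/p$;
\item[(ii)] apply Corollary~\ref{reach} to $(\alpha_p,\xi_p)$, respecting $Z_{p-1}$;
\item[(iii)] apply Proposition~\ref{protect} to $F_{p-1}$ and $(\alpha_p,\xi_p)$, with $\eta=1/p$, taking for $V$ the set $V_p$ of all the words $v$ of length $p$ with $v0^\infty\in X$.
\end{enumerate}
Operation (iii) yields a set $W_p\subset\mathcal W(n_p,R^{(p)})$, with $g(n_p)>L$, and a protected set $Z_p=Z(F_p)\supset Z_{p-1}$.

We index the objects of the successive stages by the length $k$ of the scheme, and denote by $k(p)$ the last stage of the $p$-th round. The parameters are taken so small that $\pi=\lim_k\pi_k$ satisfies the following three conditions.
\begin{enumerate}
\item[(a)] For all $l,j$, we have $\chi_{l,j}\circ\pi=e_{l,j}$, and $\chi_{l,j}$ is locally constant near $K=\pi(\Omega)$.
\item[(b)] $\|\pi-\pi_k\|_\infty\le b^{-M_{k+1}}$. Here $(M_k)$ is an increasing sequence of integers such that, for $n\ge M_k$ and $|q|\le k$,
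$$
\sum_{w\in\mathcal L_n(X_k)}m_k([w])^q\le b^{-n(T_k(q)-1/k)}\quad\text{and}\quad\mathcal K_n^{(k-1)}\le b^{n/k}.
$$
\item[(c)] $\|\pi-\pi_{k(p)}\|_\infty<\gamma_p$. Here $3\gamma_p$ is the constant given by \eqref{iso} at stage $k(p)$, for $Z_p$ and $n=L_{k(p)}+1$.
\end{enumerate}
Each of these conditions bounds parameters which have not yet been chosen. In particular, $X_k$ and $m_k$ depend on the $k$-th scheme only, so $M_k$ can be fixed before the $\epsilon_{k,j}$.

Define $S_i$ by \eqref{maps}, the sum now running over all $l\ge1$. By \eqref{stage}, these $N=2^J$ maps are of class $C^\infty$. Their coding map is $\pi$, and by (a) their derivative is $\lambda=1/b$ on $K$. They satisfy \eqref{dist}, and $\log N/\log b=uJ\le\alpha_++1$. We set $\mu=\pi_*\mathbb P$.

\subsection{Lower bound for the $L^q$-spectrum}
Let $M_k\le n\le M_{k+1}$ and $C_1=C_0+2$. For $w\in\mathcal L_n(X_k)$, let $\Pi_w=\pi(\kappa_k^{-1}[w])$. These sets cover $K$, and $\mu$ is a sum of measures $\mu_w$ of mass $m_k([w])$, with $\mu_w$ carried by $\Pi_w$. By (b), $\Pi_w$ lies within $b^{-n}$ of $\pi_k([w])$, so its diameter is at most $C_1b^{-n}$.

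Consider disjoint balls of radius $r\in[C_1b^{-n},C_1b^{1-n}]$ centered in $K$. Each ball contains one of the $\Pi_w$. Each $\Pi_w$ meets at most two balls. Each ball meets at most $C\mathcal K_n^{(k)}$ sets $\Pi_w$, where $C$ depends on $b$ only.

We use the first fact if $q\le0$, the second one if $0<q\le1$, and the last two with H\"older's inequality if $q>1$. This gives
$$
\Theta_\mu(q,r)\le2\big(C\mathcal K_n^{(k)}\big)^{\max(q-1,0)}\sum_{w\in\mathcal L_n(X_k)}m_k([w])^q .
$$
For $q\le1$, (b) and \eqref{qle1} yield $\tau_\mu(q)\ge\tau(q)$. For $q>1$, we take $n=M_{k+1}$, and get $\overline\tau_\mu(q)\ge\tau(q)$ from (b) and \eqref{qge1}.

Peres and Solomyak \cite{PS} proved that $\tau_\mu(q)=\overline\tau_\mu(q)$ for all $q>0$ and every self-conformal measure on the line, with no separation condition. Consequently,
\begin{equation}\label{lower}
\tau_\mu\ge\tau\quad\text{on }\R .
\end{equation}

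\subsection{Estimates on the protected sets}
In the next statement $k=k(p)$, and matching refers to stage $k$.

\begin{pro}\label{local}
For each $p$ there is an integer $\Gamma_p$ such that, for all $\omega\in Z_p$, $\omega'\in\Omega$ and $n\ge\Gamma_p$:
\begin{enumerate}
\item if $\omega'$ matches $\omega$ at all the times $t<n$, then $|\pi\omega'-\pi\omega|\le C_0b^{-n}$;
\item if $|\pi\omega'-\pi\omega|\le3C_0b^{-n}$, then $\kappa_k\omega'$ and $\omega$ have the same first $n-\Gamma_p$ letters.
\end{enumerate}
\end{pro}
\begin{proof}
All the $\rho_l$ with $l>k$ vanish on $Z_p$. So, by (a), the identity \eqref{match} holds for the limit system whenever $\omega\in Z_p$. If $\omega'$ matches $\omega$ at the times $t<n$, we get
\begin{equation}\label{chain}
\pi\omega=S_{\omega'|_n}(\pi\sigma^n\omega),\qquad\pi\omega'=S_{\omega'|_n}(\pi\sigma^n\omega').
\end{equation}
Together with \eqref{dist}, this proves (1).

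Suppose that $|\pi\sigma^t\omega'-\pi\sigma^t\omega|<\gamma_p$ for some $t$. By (c), $\kappa_k\sigma^t\omega'$ and $\sigma^t\omega$ have the same first $L_k+1$ letters. Hence $(\kappa_k\omega')_t=\omega_t$ and $\varphi_k(\sigma^{t+1}\omega')=\varphi_k(\sigma^{t+1}\omega)$, so that $\omega'$ matches $\omega$ at time $t$.

If this is the case at all times, there is nothing more to prove. Otherwise, let $t$ be the first time at which $|\pi\sigma^t\omega'-\pi\sigma^t\omega|\ge\gamma_p$. By \eqref{chain} with $t$ in place of $n$, and \eqref{dist}, we have $3C_0b^{-n}\ge C_0^{-1}b^{-t}\gamma_p$. So $t\ge n-\log_b(3C_0^2/\gamma_p)$, which proves (2).
\end{proof}

\subsection{Auxiliary measures and lower bound for the Hausdorff spectrum}
Fix $\alpha\in[\alpha_-,\alpha_+]$ and an open set $U$ containing a point $\pi\omega$.

For $k=k(p)$, the sequence $\kappa_k(\omega|_p0^\infty)$ has the form $v0^\infty$ with $v\in V_p$. Every sequence beginning with $v$ is mapped by $\pi$ within $2\|\pi-\pi_k\|_\infty+2C_0b^{-p}$ of $\pi\omega$. So we can fix $p_0$ and $v\in V_{p_0}$ such that all these images belong to $U$.

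By \eqref{block}, there are integers $p_0<p_1<p_2<\cdots$ such that
\begin{equation}\label{conv}
\frac{uR^{(p_i)}}{n_{p_i}}\to\alpha,\qquad\frac{\log_b\#W_{p_i}}{n_{p_i}}\to f(\alpha).
\end{equation}
Let $\mathcal X$ be the set of the sequences made of $v$, followed by $N_1$ words of $W_{p_1}$, then by $N_2$ words of $W_{p_2}$, and so on. Set $\ell_i=p_0+\sum_{1\le j\le i}N_jn_{p_j}$. We take the $N_i$ so large that
\begin{equation}\label{fast}
n_{p_{i+1}}+\Gamma_{p_{i+1}}+L_{k(p_{i+1})}=o(\ell_i).
\end{equation}
Let $\vartheta$ be the measure on $\mathcal X$ under which the successive words are independent and uniformly distributed.

Let $x\in\mathcal X$, and set $x^{(i)}=x|_{\ell_i}0^\infty$. This point belongs to $Z_{p_i}$. Let $\ell_{i-1}<n\le\ell_i$, and compute $R_n(x^{(i)})$ at stage $k(p_i)$. Each complete word of $W_{p_j}$, $j\le i$, contributes exactly $R^{(p_j)}$. For $j=i$, this is because the word is followed by at least $L_{k(p_i)}$ null letters. For $j<i$, the same fact allows us to replace $x^{(i)}$ by $x^{(i-1)}$, on whose orbit no bit is revealed after stage $k(p_{i-1})$, and we conclude by induction.

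By \eqref{conv} and \eqref{fast}, as $n\to\infty$,
$$
uR_n(x^{(i)})=n(\alpha+o(1)),\qquad\vartheta\{x':x'|_{n-\Gamma_{p_i}}=x|_{n-\Gamma_{p_i}}\}=b^{-n(f(\alpha)+o(1))}.
$$

We have $|\pi x-\pi x^{(i)}|\le C_0b^{-n}$. So Proposition~\ref{local}, applied to $x^{(i)}$, and \eqref{gibbs} give
$$
2^{-R_n(x^{(i)})}\le\mu\big(B(\pi x,2C_0b^{-n})\big)\le2^{J(\Gamma_{p_i}+L_{k(p_i)})}\,2^{-R_n(x^{(i)})}.
$$
Both bounds equal $b^{-n(\alpha+o(1))}$. Hence $\pi(\mathcal X)\subset E(\mu,\alpha)\cap U$.

Now suppose that $x'\in\mathcal X$ and $|\pi x'-\pi x|\le C_0b^{-n}$. Then $|\pi x'^{(i)}-\pi x^{(i)}|\le3C_0b^{-n}$. Since $\kappa_{k(p_i)}$ fixes $x'^{(i)}$, Proposition~\ref{local}(2) shows that $x$ and $x'$ have the same first $n-\Gamma_{p_i}$ letters. Therefore
$$
\pi_*\vartheta\big(B(\pi x,C_0b^{-n})\big)\le b^{-n(f(\alpha)+o(1))}.
$$
By the mass distribution principle,
\begin{equation}\label{H}
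\dim_H(E(\mu,\alpha)\cap U)\ge f(\alpha).
\end{equation}

\subsection{End of the proof}\label{end}
By \eqref{H}, \eqref{MF} and \eqref{lower}, for every $\alpha\in\R$,
$$
\tau^*(\alpha)\le\dim_H(E(\mu,\alpha)\cap U)\le\overline\tau_\mu^*(\alpha)\le\tau_\mu^*(\alpha)\le\tau^*(\alpha).
$$
This proves assertion (2). It also gives $\overline\tau_\mu(q)\le\alpha q-f(\alpha)$ for all $\alpha\in[\alpha_-,\alpha_+]$, that is, $\overline\tau_\mu\le\tau$. With \eqref{lower}, this proves assertion (1).

If $d=1$ and $\tau$ is affine, then $\tau(q)=D(q-1)$ with $0<D\le1$. We take the two maps $y\mapsto\lambda y$ and $y\mapsto\lambda y+(1-\lambda)/2$, with $\lambda=2^{-1/D}$. The measure $\mu$ is then Ahlfors regular of dimension $D$, and the conclusions are immediate.

Finally, let $\tau\in\mathcal T(d)$. Then $\tau/d\in\mathcal T(1)$; let $\mu_1$ be the measure just associated with $\tau/d$. The measure $\mu=\mu_1^{\otimes d}$ is generated by the product maps with equal weights, and their derivative is $\lambda\,\mathrm{Id}$ on the attractor.

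Comparing balls with products of intervals gives $\Theta_\mu(q,r)\le C\,\Theta_{\mu_1}(q,C'r)^d$, with constants depending on $q$ and $d$. So \eqref{lower} holds for $\mu$. Also $E(\mu_1,\alpha/d)^d\subset E(\mu,\alpha)$, and the Hausdorff dimension of a product is at least the sum of the dimensions of the factors. So \eqref{H} holds for $\mu$, and we conclude as above. \qed

\section{Proof of Proposition~\ref{nec}}\label{S6}

By \cite[Proposition 1.1]{B}, for any compactly supported measure, $\tau_\mu$ is concave, $\tau_\mu(1)=0$, $\tau_\mu(0)\ge-d$, and $\tau_\mu^*$ is non-negative on its domain. It remains to show that $\tau_\mu$ is finite and that $\tau_\mu'(\infty)>0$.

Let $0<\lambda_-\le\lambda_+<1$ be lower and upper Lipschitz constants for the maps $S_i$, and let $p=\min_ip_i$. Any ball of radius $\lambda_+^n\,\mathrm{diam}\,K$ centered in $K$ contains a set $S_w(K)$ with $w$ of length $n$. So its mass is at least $p^n$, and $\tau_\mu$ is finite on $\R$.

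Since $K$ is not a singleton, there are two words $w,w'$ of the same length $n$ such that $S_w(K)$ and $S_{w'}(K)$ are at a distance greater than some $\delta>0$. Let $M(r)$ be the supremum of the masses of the sets of diameter at most $r$. A set of diameter $r\le\delta$ misses $S_w(K)$ or $S_{w'}(K)$. Hence
$$
M(r)\le(1-p^n)\,M(\lambda_-^{-n}r)\qquad(r\le\delta).
$$
Iterating gives $M(r)=O(r^\beta)$ for some $\beta>0$. Therefore $\tau_\mu(q)\ge\beta(q-1)$ for $q\ge1$. \qed

\end{document}
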